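\documentclass{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\oS}{\mathsf{S}}
\newcommand{\oU}{\mathsf{U}}
\newcommand{\oD}{\mathsf{D}}
\newcommand{\oX}{\mathsf{X}}

\title[Stochastic Elliptic Solutions in Arbitrary Rank]{Stochastic Elliptic Solutions to the Yang-Baxter Equation in Arbitrary Rank and Their Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two families of stochastic, elliptic solutions to the dynamical Yang-Baxter equation, in every rank $n$ and with arbitrary complex spins. They unify and extend the elliptic rank one and trigonometric higher rank solutions of Aggarwal, Borodin, and Bufetov. We then classify the regular stochastic solutions with one arrow per edge. Up to limits, these are our two families and one trigonometric family, which is needed exactly when $n \ge 3$. As a consequence, we determine when a stochastic elliptic solution can do without a second dynamical parameter. This never happens in rank one, and in rank $n \ge 2$ it happens only at $n$-torsion points.
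\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many models of integrable probability descend from solutions to the Yang-Baxter equation that are \emph{stochastic}, in that the weights with given incoming data sum to one. The stochastic higher spin six-vertex model of Corwin--Petrov \cite{CP} has been generalized in two directions. Kuniba--Mangazeev--Maruyama--Okado \cite{KMMO} raised its rank, which adds colors. Borodin \cite{B} and Aggarwal \cite{A} made it dynamical, so that its weights depend on a height function; see also Kuniba \cite{K} and Kuan--Zhou \cite{KZ}. All of these stochastic weights are trigonometric, although the underlying face models of Baxter \cite{Bax} and Jimbo--Miwa--Okado \cite{JMO} are elliptic.

Aggarwal--Borodin--Bufetov \cite{ABB} went further with their stochasticization procedure. It gave a stochastic elliptic solution in rank one, and a stochastic trigonometric solution in higher rank, each involving a new dynamical parameter $v$. They knew of no stochastic elliptic solution without this parameter \cite[Remark 4.8]{ABB}.

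This leaves three questions. Is there a stochastic solution that is both elliptic and of higher rank? What are all the stochastic solutions? Can the second dynamical parameter be avoided? We answer the first in Section \ref{IntroWeights}, for all spins. We answer the other two in Section \ref{IntroClass}, for regular solutions with one arrow per edge.

\subsection{Stochastic Elliptic Solutions of Higher Rank}
\label{IntroWeights}

Fix $n \ge 1$ and $\eta, \tau \in \C$ with $\Im \tau > 0$. Let $f$ be the first Jacobi theta function, with zero set $\Z + \tau \Z$. The \emph{colors} are $0, 1, \ldots, n$, where $0$ stands for the absence of an arrow.

\begin{definition}
\label{unfused}
Set
\begin{equation}
\label{pbc}
p(b, c; x, y) = \frac{f(x - y) f(b - c - \eta)}{f(x - y + \eta) f(b - c)} \, \frac{f(x + b + \eta) f(y + c)}{f(x + b) f(y + c + \eta)}.
\end{equation}
For $a = (a_0, \ldots, a_n) \in \C^{n + 1}$ and $i \ne j$, let
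\[
p_{ij}^+ (a; x, y) = p(a_i, a_j; x, y); \qquad p_{ij}^- (a; x, y) = p(a_j, a_i; x, y).
\]
Given a sign $\e$, define $S(i, j; j, i) = p_{ij}^{\e}$ and $S(i, j; i, j) = 1 - p_{ij}^{\e}$ for $i \ne j$. Set $S(i, i; i, i) = 1$, and let all other weights be $0$.
\end{definition}

We read the edges at a vertex from its lower-right face to its upper-left face. Thus $S(i, j; k, l)$ is the weight of a vertex with colors $i$ below, $j$ to the left, $k$ to the right, and $l$ above. Its column has rapidity $x$, its row has rapidity $y$, and its lower-right face carries the dynamical parameter $a$.

More generally, a line may have any \emph{spin} $L \in \C$. Its edges then carry states $A = (A_1, \ldots, A_n) \in \Z_{\ge 0}^n$, which count the arrows of each color. Put $|A| = A_1 + \cdots + A_n$ and $A_0 = L - |A|$. Across such an edge, $a$ changes to the vector $a[L, A]$ given by
\begin{equation}
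\label{shift}
a[L, A]_i = a_i + \eta (L - A_i) \quad \text{if } \e = +; \qquad a[L, A]_i = a_i + \eta A_i \quad \text{if } \e = -,
\end{equation}
for $0 \le i \le n$. Definition \ref{unfused} concerns lines with $L = 1$, where we identify states with $|A| \le 1$ with colors. The weights $S_{L; M}$ for general spins are explicit finite sums, given in Definition \ref{fused} below.

\begin{thm}
\label{main}
Fix $n \ge 1$ and a sign $\e$. The following hold as identities of meromorphic functions, for all $L, M, N \in \C$. For any states $A, B$, we have $\sum_{C, D} S_{L; M} (A, B; C, D \mid a; x, y) = 1$. For any states $I_1, J_1, K_1, I_3, J_3, K_3$, we have
\begin{align*}
\sum_{I_2, J_2, K_2} & S_{L; M} (I_1, J_1; J_2, I_2 \mid a; x, y) \, S_{L; N} \big( I_2, K_1; K_2, I_3 \mid a[M, J_2]; x, z \big) \\
& \times S_{M; N} (J_2, K_2; K_3, J_3 \mid a; y, z) \\
= \sum_{I_2, J_2, K_2} & S_{M; N} \big( J_1, K_1; K_2, J_2 \mid a[L, I_1]; y, z \big) \, S_{L; N} (I_1, K_2; K_3, I_2 \mid a; x, z) \\
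& \times S_{L; M} \big( I_2, J_2; J_3, I_3 \mid a[N, K_3]; x, y \big).
\end{align*}
If $L, M$ are positive integers, $|A| \le L$, and $|B| \le M$, then $S_{L; M}$ is the fusion of an $L \times M$ block of the weights from Definition \ref{unfused}.
\end{thm}

Theorems 1.2 and 1.4 of \cite{ABB} are, respectively, the case $n = 1$ and a trigonometric limit of the case $L = M = N = 1$; see Section \ref{Degenerations}. The fused theorems of \cite{ABB} require at least two of the three spins to be integers. Our two signs give the same family when $n = 1$, and different ones when $n \ge 2$. Proposition \ref{positive} provides parameters for which the weights are nonnegative on domains of any size, given a bound on the number of arrows.

Our formula for $S_{L; M}$ is a sum of products of two factorized terms, as is the trigonometric formula of Bosnjak--Mangazeev \cite{BM}. Factorization of the elliptic face weights at a special rapidity appears in \cite{A, K}, and a related model with continuous spins is due to Bazhanov--Sergeev \cite{BS}. The idea of factoring an $R$-matrix into exchanges of parameters goes back to Derkachov \cite{D}, and relations of this kind for stochastic trigonometric weights were found by Borodin--Korotkikh \cite{BK}.

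\subsection{A Classification of Stochastic Solutions}
\label{IntroClass}

We now allow the weights to depend arbitrarily on the height function. Label faces by $h \in \Z_{\ge 0}^{n + 1}$, where $h$ increases by the coordinate vector $e_k$ across an edge of color $k$.

\begin{definition}
\label{regular}
A \emph{regular stochastic solution} is a family of functions $p_{ij} (h; x, y)$ for $i \ne j$, meromorphic for $x, y$ in a disc, with two properties. First, each vanishes on the diagonal $x = y$, and none vanishes identically. Second, the weights formed from them as in Definition \ref{unfused} satisfy the dynamical Yang-Baxter equation for every $h$.
\end{definition}

The weights $p^{\pm}$ with generic $a$ are examples, if we evaluate them at the parameter $a[h]$ obtained from $a$ by crossing $h_k$ edges of color $k$ for each $k$. There is one further example.

\begin{definition}
\label{exceptional}
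Split the colors into two classes $\mathcal{A}$ and $\mathcal{B}$. Across an edge of color $k$, let $a_k$ decrease by $\eta$, and let a parameter $v$ increase by $\eta$ if $k \in \mathcal{B}$. The \emph{two-class weights} are
\[
p_{ij} = \frac{\sinh (x - y)}{\sinh (x - y + \eta)} \times
\begin{cases}
\sinh (a_i - a_j - \eta) / \sinh (a_i - a_j) & \text{if $i, j$ are in the same class}; \\
\sinh (x + v + \eta) / \sinh (x + v) & \text{if $i \in \mathcal{A}$, $j \in \mathcal{B}$}; \\
\sinh (y + v) / \sinh (y + v + \eta) & \text{if $i \in \mathcal{B}$, $j \in \mathcal{A}$}.
\end{cases}
\]
\end{definition}

With one color in each class, this is the dynamic six-vertex model of Bufetov--Petrov \cite{BP}. Below, a \emph{limit} of solutions means that each weight converges uniformly near a generic point of the diagonal. The rapidities in the approximating solutions may be rescaled.

\begin{thm}
\label{classification}
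After a local change of the rapidity coordinate, every regular stochastic solution has one of the following forms.
\begin{enumerate}
\item It is elliptic: there exist $\tau, \eta, \e, a$ such that $p_{ij} (h; x, y) = p_{ij}^{\e} (a[h]; x, y)$ for all $i, j, h$.
\item Its weights are all rational in $e^x, e^y$ or all rational in $x, y$, and it is a limit of elliptic solutions or of two-class solutions.
\end{enumerate}
Moreover, every regular stochastic solution is a limit of elliptic ones if and only if $n \le 2$.
\end{thm}

The closest earlier classification is that of Etingof--Varchenko \cite{EV}, who treat dynamical $R$-matrices of Hecke type without rapidities, and certain formal deformations with rapidities. They do not impose stochasticity. Theorem \ref{classification} does, but it assumes neither a small parameter nor dependence on $x - y$ alone.

The usual dynamical parameter of $\mathfrak{sl}_{n + 1}$ records $h$ only modulo $(1, 1, \ldots, 1)$. So, we say that a solution \emph{has no second dynamical parameter} if it is invariant under this translation of $h$.

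\begin{cor}
\label{second}
A solution in the elliptic case of Theorem \ref{classification} has no second dynamical parameter if and only if $n \ge 2$, $\e = +$, and $n \eta \in \Z + \tau \Z$. In particular, for $n = 1$ every regular stochastic solution with no second dynamical parameter is trigonometric or rational.
\end{cor}

Thus, among regular solutions of six-vertex type, the one missing in \cite[Remark 4.8]{ABB} does not exist, while its analog exists in every higher rank. We do not classify fused solutions or those in which some $p_{ij}$ vanishes identically.

\subsection{Outline}

Section \ref{Unfused} treats the weights with one arrow per edge. In Section \ref{Fused} we define the fused weights and prove Theorem \ref{main}. In Section \ref{Classification}, which does not use Section \ref{Fused}, we prove Theorem \ref{classification} and Corollary \ref{second}.

\section{The Unfused Weights}
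\label{Unfused}

In this section we show that Definitions \ref{unfused} and \ref{exceptional} solve the Yang-Baxter equation, and we compare them with the weights of \cite{ABB}.

\subsection{Theta Functions and Words}

The function $f$ is odd and entire, and it satisfies
\begin{equation}
\label{quasi}
f(z + 1) = - f(z); \qquad f(z + \tau) = - e^{- \pi \mathbf{i} (\tau + 2z)} f(z).
\end{equation}
Set $[z]_k = \prod_{m = 0}^{k - 1} f(z - m \eta)$. Consider a product $\prod_r f(\ell_r)^{\pm 1}$, where the $\ell_r$ are linear forms with integer coefficients in some variables. We call it \emph{balanced} if $\sum_r \pm \ell_r^2 = 0$. By \eqref{quasi}, this holds if and only if the product is elliptic in each variable. A balanced product with equally many factors above and below is unchanged if $f$ is replaced by the Weierstrass function $\sigma$. This applies to \eqref{pbc}, in the variables $b, c, x, y, \eta$.

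Consider a word $w = w_1 \cdots w_m$ of colors on lines with rapidities $x_1, \ldots, x_m$. Let $a^{(k)}$ be the dynamical parameter just before the $k$-th letter. The operator $\oS_k$ applies the weights with parameters $(a^{(k)}; x_k, x_{k + 1})$ to the letters $w_k, w_{k + 1}$, and it exchanges $x_k$ with $x_{k + 1}$. Products of operators are applied from left to right. The Yang-Baxter equation then reads $\oS_1 \oS_2 \oS_1 = \oS_2 \oS_1 \oS_2$, and $\oS_k$ commutes with $\oS_l$ if $|k - l| > 1$.

\subsection{Stochasticizing the Face Weights}

Put $d_{ij} = \e (a_i - a_j)$. For either sign, $d_{ij}$ changes by $\eta (\delta_{jk} - \delta_{ik})$ across an edge of color $k$. We use the following known result.

\begin{prop}[\cite{JMO}]
\label{face}
With this rule for the $d_{ij}$ and with $u = x - y$, the weights $W(i, i; i, i) = 1$ and
\[
W(i, j; i, j) = \frac{f(\eta) f(u + d_{ij})}{f(u + \eta) f(d_{ij})}; \qquad W(i, j; j, i) = \frac{f(u) f(d_{ij} - \eta)}{f(u + \eta) f(d_{ij})} \qquad (i \ne j)
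\]
satisfy the dynamical Yang-Baxter equation.
\end{prop}

As in \cite{ABB}, we multiply $W$ by a ratio of four edge factors. Ours are
\[
\chi_i^+ (a; x) = f(x + a_i); \qquad \chi_i^- (a; x) = \prod_{k \ne i} f(x + a_k),
\]
which are scalar relatives of the intertwining vectors of \cite{Bax, JMO}.

\begin{prop}
\label{gauge}
With $\chi = \chi^{\e}$, we have
\begin{equation}
\label{sw}
S(i, j; k, l) = W(i, j; k, l) \, \frac{\chi_k (a; y) \, \chi_l (a[e_k]; x)}{\chi_i (a; x) \, \chi_j (a[e_i]; y)},
\end{equation}
and these weights satisfy the dynamical Yang-Baxter equation.
\end{prop}

\begin{proof}
If $i = j$, then the ratio in \eqref{sw} equals $1$. Otherwise let $(b, c) = (a_i, a_j)$ if $\e = +$, and $(b, c) = (a_j, a_i)$ if $\e = -$. For $(k, l) = (j, i)$, the right side of \eqref{sw} is \eqref{pbc}. For $(k, l) = (i, j)$, the claim is the Weierstrass three-term identity
\begin{equation}
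\label{three}
\begin{aligned}
f(u + \eta) f(b - c) f(x + b) f(y + c + \eta) & = f(\eta) f(u + b - c) f(y + b) f(x + c + \eta) \\
& \quad + f(u) f(b - c - \eta) f(y + c) f(x + b + \eta).
\end{aligned}
\end{equation}
Indeed, for fixed $u$ its terms lie in one two-dimensional space of theta functions of $y$, and it holds at $y = -b$ and $y = -c$. Finally, \eqref{sw} says that the operators on words defined by $S$ and $W$ are conjugate by the diagonal matrix $\prod_k \chi_{w_k} (a^{(k)}; x_k)$. So the last statement follows from Proposition \ref{face}.
\end{proof}

\subsection{Degenerations}
\label{Degenerations}

Take $\e = +$. To match the conventions of \cite{ABB}, interchange $x$ with $y$ and the two outgoing labels with each other. If $n = 1$, then replacing $\eta$ by $2 \eta$ and setting $(a_0, a_1) = (-v, \lambda - v)$ gives \cite[Definition 1.1]{ABB}. For general $n$, let $\tau \to \mathbf{i} \infty$, and put $q = e^{2 \pi \mathbf{i} \eta}$ and $v_k = e^{2 \pi \mathbf{i} a_k}$. The limit $v_1 \ll \cdots \ll v_n \ll 1$ gives \cite[Definition 1.3]{ABB}, with $v = v_0$ and rapidities $e^{2 \pi \mathbf{i} x}, e^{2 \pi \mathbf{i} y}$.

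\begin{prop}
\label{twoclass}
For generic parameters, the two-class weights form a regular stochastic solution. It is a limit of elliptic solutions if and only if one class has at most one color.
\end{prop}

\begin{proof}
After a rescaling and a limit, we may take $f = \sinh$ and $d_{ij} = a_i - a_j$ in Proposition \ref{face}. Add $R$ to each $a_k$ with $k \in \mathcal{B}$, and let $R \to + \infty$. Now apply \eqref{sw} with $\chi_i = \sinh (x + v)$ for $i \in \mathcal{A}$ and $\chi_i = e^{x + v'}$ for $i \in \mathcal{B}$, where $v'$ increases by $\eta$ across colors in $\mathcal{A}$. This preserves the Yang-Baxter equation and produces the stated $p_{ij}$. The weights sum to one by a limit of \eqref{three}: let one of $b, c$ tend to $+\infty$ for colors in different classes, and both for colors in the same class.

Suppose that $|\mathcal{A}| \le 1$. Then the solution arises from $p^+$ with $f = \sinh$ by translating the $a_k$ with $k \in \mathcal{B}$ to $+\infty$. If $|\mathcal{B}| \le 1$, use $p^-$ and translate those with $k \in \mathcal{A}$. Conversely, let $i, j \in \mathcal{A}$ and $k, l \in \mathcal{B}$ be distinct. Both $p_{ki} / p_{ji}$ and $p_{ki} / p_{kl}$ depend on $y$. However, the first ratio is independent of $y$ for $p^+$, and the second is for $p^-$. These properties survive limits and changes of coordinate.
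\end{proof}

\section{The Fused Weights}
\label{Fused}

In this section we define $S_{L; M}$, establish Theorem \ref{main}, and discuss nonnegativity. The sign $\e$ is fixed. Until Section \ref{Positive}, the parameters $\eta$ and $a$ are generic.

\subsection{Definition of the Weights}

We describe a line with rapidity $x$ and spin $L$ by its \emph{endpoints} $(x, x')$, where $x' = x - L \eta$.

\begin{definition}
\label{fused}
Given $x, z, x' \in \C$, set
\[
G^+ (c; k, l) = \frac{[z + c]_k [x + z - x' + c - k \eta]_l}{[x + c]_{k + l}}; \qquad
G^- (c; k, l) = \frac{[x + c + k \eta]_k [x' + c + (k + l) \eta]_l}{[z + c + (k + l) \eta]_{k + l}}.
\]
For $P, Q \in \Z_{\ge 0}^n$ and $B = P + Q$, define
\begin{align*}
\Phi (P, Q \mid a; x, z, x') & = \frac{[z - x']_{|P|} [x - z]_{|Q|}}{[x - x']_{|B|}} \prod_{i, j = 1}^n \frac{[d_{ij} + B_j \eta]_{P_i}}{[d_{ij} + P_j \eta]_{P_i}} \\
& \quad \times \prod_{i = 1}^n \frac{[d_{i0} + x - x' - |B| \eta]_{P_i}}{[d_{i0} + z - x' - |P| \eta]_{P_i}} \, \frac{[d_{0i} + B_i \eta]_{Q_i}}{[d_{0i} + x' - z + (B_i + |P|) \eta]_{Q_i}} \\
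& \quad \times G^{-\e} (a_0; |P|, |Q|) \prod_{i = 1}^n G^{\e} (a_i; P_i, Q_i),
\end{align*}
and let $\Phi = 0$ if $P$ or $Q$ has a negative entry. With $x' = x - L \eta$ and $y' = y - M \eta$, set
\begin{equation}
\label{slm}
\begin{aligned}
S_{L; M} (A, B; C, D \mid a; x, y) = \mathbf{1}_{A + B = C + D} \sum_P & \Phi \big( P, B - P \mid a[L, A]; y, x', y' \big) \\
& \times \Phi (C, A + P - C \mid a; x, y, y').
\end{aligned}
\end{equation}
\end{definition}

We regard $\Phi$ as the weight of \emph{splitting} an edge $(x, x')$ with state $B$ at $z$. The result is an edge $(z, x')$ with state $P$, followed by an edge $(x, z)$ with state $Q$. In the other order, consecutive edges $(x, z)$ and $(z, x')$ can be \emph{merged} into $(x, x')$ by adding their states.

Suppose the edges in positions $k, k + 1$ have endpoints $(x, x'), (y, y')$. The operator $\oD_k$ splits the second at $x'$ and merges its first piece with the first edge. This exchanges $x'$ and $y'$. The operator $\oU_k$ splits the first edge at $y$ and merges its second piece with the second edge. This exchanges $x$ and $y$. Thus \eqref{slm} is the matrix of $\oS_k = \oD_k \oU_k$.

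\subsection{Splitting a String}

If $x - x' = M \eta$ with $M \in \Z_{> 0}$, the \emph{string} $(x, x')$ is the sequence of $M$ unfused lines with rapidities $x, x - \eta, \ldots, x' + \eta$. The \emph{content} of a word counts its letters of each color.

\begin{lem}
\label{split}
Let $z - x' = K \eta$ and $x - z = K' \eta$, for positive integers $K \ge |P|$ and $K' \ge |Q|$. Place any word of content $P + Q$ on the string $(x, x')$, and move its last $K$ lines past its first $K'$ lines using the unfused weights. The total weight of the outcomes whose first $K$ letters have content $P$ is $\Phi (P, Q \mid a; x, z, x')$.
\end{lem}

\begin{proof}
Put $M = K + K'$, and count the color $0$ by $P_0 = K - |P|$, $Q_0 = K' - |Q|$, and $B_0 = P_0 + Q_0$. We first use the weights $W$.

Let $\Omega_M$ be the operator reversing the order of all $M$ lines. It has a reduced expression beginning with any chosen adjacent crossing. That crossing has $u = \eta$, where $W(i, j; k, l) = W(j, i; k, l)$. Hence the weight $\nu (w)$ of an output $w$ under $\Omega_M$ is the same for all inputs with the content of $w$. We claim that
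\begin{equation}
\label{nu}
\nu (w) = \frac{f(\eta)^M}{[M \eta]_M} \prod_{r < s} \frac{f(t_s - t_r + \eta)}{f(t_s - t_r)}, \qquad t_s = - \e a_{w_s} + \eta \, \# \{ r < s : w_r = w_s \}.
\end{equation}
To see this, let $i = w_M$ and choose an input beginning with all its letters $i$. Move the first line past the others, and then apply $\Omega_{M - 1}$. To emerge with color $i$, the first line must keep that color at every crossing. The product of the weights of these crossings telescopes to
\[
\frac{f(B_i \eta)}{f(M \eta)} \prod_{j \ne i} \frac{f(d_{ij} - B_i \eta)}{f(d_{ij} + (B_j - B_i) \eta)} = \frac{f(\eta)}{f(M \eta)} \prod_{r < M} \frac{f(t_M - t_r + \eta)}{f(t_M - t_r)},
\]
which proves \eqref{nu} by induction.

Now $\Omega_M$ also equals the move in the lemma followed by the reversals of the two pieces. So the required total $W$-weight is $\nu (w' w'') / \big( \nu (w') \nu (w'') \big)$, where $w', w''$ have contents $P, Q$ and $\nu (w'')$ uses the dynamical parameter after $w'$. By \eqref{nu}, it equals
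\begin{equation}
\label{ratio}
\frac{[K \eta]_K [K' \eta]_{K'}}{[M \eta]_M} \prod_{i, j = 0}^n F_{ij}, \qquad F_{ij} = \frac{[d_{ij} + B_j \eta]_{P_i}}{[d_{ij} + P_j \eta]_{P_i}} = \frac{[d_{ij} + B_j \eta]_{Q_j}}{[d_{ij} + (B_j - P_i) \eta]_{Q_j}}.
\end{equation}
Here $F_{ij}$ comes from the letters $i$ in $w'$ and $j$ in $w''$, and its two forms are the two ways of telescoping. The prefactor times $F_{00}$ is $[K \eta]_{|P|} [K' \eta]_{|Q|} / [M \eta]_{|B|}$. Using the second form for $F_{0j}$ and the first otherwise, we see that \eqref{ratio} is the first two lines of $\Phi$.

It remains to include the factors $\chi$ from \eqref{sw}. Their product over a word of content $B$ on the string $(x, x')$ is $\prod_{i = 0}^n [x + a_i]_{B_i}$ if $\e = +$, and $\prod_{i = 0}^n [x + a_i]_{M - B_i}$ if $\e = -$. This depends only on the content. Therefore color $i$ contributes $G^+ (a_i; P_i, Q_i)$ or $G^+ (a_i; K - P_i, K' - Q_i)$, respectively. Finally, $G^+ (c; K - k, K' - l) = G^- (c; k, l)$, since cross-multiplying gives $[x + c + k \eta]_M$ on both sides. This yields the last line of $\Phi$.
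\end{proof}

\begin{cor}
\label{balanced}
The product $\Phi$ is balanced in the variables $x, z, x', a_0, \ldots, a_n, \eta$.
\end{cor}

\begin{proof}
On the subspace $z - x' = K \eta$, $x - z = K' \eta$, Lemma \ref{split} expresses $\Phi$ as a polynomial in the balanced weights \eqref{pbc}. So the quadratic form of $\Phi$ vanishes there. This holds for all large $K, K'$, and hence the form is zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{prop}
\label{relations}
For arbitrary endpoints, $\sum_{P + Q = B} \Phi (P, Q \mid a; x, z, x') = 1$. Moreover, for $\oX \in \{ \oU, \oD \}$,
\begin{equation}
\label{braid}
\oD_1 \oU_1 = \oU_1 \oD_1; \qquad \oX_1 \oS_2 \oS_1 = \oS_2 \oS_1 \oX_2; \qquad \oX_2 \oS_1 \oS_2 = \oS_1 \oS_2 \oX_1.
\end{equation}
\end{prop}

\begin{proof}
Fix states on three edges $(x_k, x_k')$, with $m$ arrows in total. Suppose first that $x_1$ is generic and that the sequence $x_1, x_2, x_3, x_1', x_2', x_3'$ decreases by $g_1 \eta, \ldots, g_5 \eta$, for integers $g_r > m$. We order the points of $x_1 + \eta \Z$ as we do integers.

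In each product in \eqref{braid}, the letters $\oU$ form a reduced word in the symmetric group, and so do the letters $\oD$. Hence each step exchanges two endpoints that are in decreasing order, and it splits a string into two strings of length greater than $m$. Replace each state by a word with that content. By Lemma \ref{split}, each step is a product of unfused crossings, after which only contents are recorded. Since the outcome depends only on the contents of the input, the same holds for a product of steps.

Every one of these crossings takes two rapidities from strictly decreasing to increasing order. So no two lines cross twice, and lines with equal rapidities do not cross. The two sides of a relation in \eqref{braid} end with the same sequence of rapidities. They are therefore reduced expressions for the same permutation, and they agree by Proposition \ref{gauge}. The sum of the $\Phi$ is $1$ because the unfused weights are stochastic.

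In general, a matrix entry of any of these relations is a finite sum, which is elliptic in each of the five differences by Corollary \ref{balanced}. We have verified it on a product of five sets that are infinite modulo $\Z + \tau \Z$, on which its denominators do not vanish. Clearing denominators and treating one difference at a time proves it identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The operators $\oU_k$ and $\oD_k$ are stochastic, so $\oS_k$ is. The second relation in \eqref{braid}, used for $\oU$ and then for $\oD$, gives $\oS_1 \oS_2 \oS_1 = \oS_2 \oS_1 \oS_2$.

It remains to identify the weights at integer spins. Let $x, y$ be generic. The expression $\oD \oU$ can be singular only at special values of $M$, and $\oU \oD$ only at special values of $L$. Since poles occur in codimension one, $S_{L; M}$ is finite for all $L, M$.

Let $L = M = 1$ and $|A|, |B| \le 1$. The factor $[M \eta]_{|C|}$ in $\oD \oU$ forces $|C| \le 1$, and the factor $[L \eta]_{|D|}$ in $\oU \oD$ forces $|D| \le 1$. For $i \ne j$, the entry $(i, j; j, i)$ of \eqref{slm} consists of the single term $P = B$. In each of the cases $i = 0$, $j = 0$, and $i, j \ge 1$, its factors $G^{\pm}$ multiply to the second fraction in $p_{ij}^{\e}$, and the remaining factors multiply to the first. Stochasticity gives the other entries, so we recover Definition \ref{unfused}.

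Next, $\Phi = \mathbf{1}_{Q = 0}$ if $z = x$, and $\Phi = \mathbf{1}_{P = 0}$ if $z = x'$. So an empty edge of spin $0$ crosses any other edge without changing it; use $\oU \oD$ if the empty edge comes first, and $\oD \oU$ otherwise. Also, if $x_k' = x_{k + 1}$, then $\oD_k$ merges two edges and leaves an empty edge of spin $0$. The last two relations in \eqref{braid}, with $\oX = \oD$, now say that merging commutes with crossing a line from either side. By induction on $L$ and $M$, the weight $S_{L; M}$ is obtained by crossing two strings carrying any words of contents $A, B$, and summing over outputs of contents $C, D$. This is the asserted fusion.
\end{proof}

\subsection{Nonnegativity}
\label{Positive}

\begin{prop}
\label{positive}
Fix $\tau \in \mathbf{i} \mathbb{R}_{> 0}$, an integer $m$, and $0 < \alpha_0 < \cdots < \alpha_n < 1$. Obtain $a$ from $\alpha$ by adding $\tau / 2$ to $\alpha_1, \ldots, \alpha_n$ if $\e = +$, and to $\alpha_0$ if $\e = -$. There exists $\delta > 0$ with the following property.

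Consider a rectangle of any size, with parameter $a$ in its lower-right face, which at most $m$ arrows enter. Suppose that $\eta \in (0, \delta)$ and that all endpoints lie in $(-\delta, \delta)$. Suppose also that each vertex satisfies one of these two conditions:
\begin{enumerate}
\item $x < y < x' < y'$;
\item $L, M \in \Z_{> 0}$, $|A| \le L$, $|B| \le M$, and $x - y \ge (L - 1) \eta$.
\end{enumerate}
Then all vertex weights are nonnegative.
\end{prop}

\begin{proof}
By \eqref{shift}, the real coordinates of $a$, and the $d_{ij}$ with $i, j \ge 1$, stay within $2 m \eta$ of their initial values on all faces. Consider either factor $\Phi$ in \eqref{slm} in the first case. Its first fraction has equally many factors above and below, all with small negative arguments, so it is positive. The factors with $i = j$ are positive. The other factors with real arguments form ratios of values near a common noninteger point, which are positive for small $\delta$.

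The remaining factors are $f(t \pm \tau / 2) = C_{\pm} e^{\mp \pi \mathbf{i} t} \theta_4 (t)$, where $t$ is real and $\theta_4 (t) > 0$. Each constant $C_{\pm}$ occurs equally often above and below. The exponentials cancel, as one sees by differentiating the vanishing quadratic form of Corollary \ref{balanced} in the direction in which $\alpha$ was shifted.

In the second case, the vertex is a block of unfused vertices with small $u \ge 0$, and the same argument applies to the balanced products \eqref{sw}.
\end{proof}

\section{Classification of Regular Stochastic Solutions}
\label{Classification}

In this section we fix a regular stochastic solution. Section \ref{Rates} reduces it to its jump rates. We find the rates for a pair of colors in Section \ref{Two}, relate different pairs in Section \ref{Three}, and conclude in Section \ref{Conclusion}.

\subsection{Jump Rates}
\label{Rates}

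We suppress $h$, and a superscript $k$ means that $h$ is replaced by $h + e_k$. Write $q_{ij} = 1 - p_{ij}$, $q_{ii} = 1$, and $p(12) = p(x_1, x_2)$. For distinct $i, j, k$, the indicated entries of the Yang-Baxter equation read
\begin{align}
ijj \to jji: & \quad p_{ij} (12) p_{ij}^j (13) = p_{ij} (13) p_{ij}^j (12); \label{y1} \\
iij \to jii: & \quad p_{ij}^i (13) p_{ij} (23) = p_{ij}^i (23) p_{ij} (13); \label{y2} \\
ijj \to ijj: & \quad q_{ij} (12) q_{ij} (23) + p_{ij} (12) q_{ij}^j (13) p_{ji} (23) = q_{ij} (13); \label{y3} \\
iij \to iij: & \quad q_{ij}^i (13) = q_{ij}^i (23) q_{ij}^i (12) + p_{ij}^i (23) q_{ij} (13) p_{ji}^i (12); \label{y4} \\
ijk \to jki: & \quad p_{ij} (12) p_{ik}^j (13) q_{jk} (23) = q_{jk}^i (23) p_{ij} (13) p_{ik}^j (12); \label{y5} \\
ijk \to kij: & \quad q_{ij} (12) p_{jk}^i (13) p_{ik} (23) = p_{jk}^i (23) p_{ik} (13) q_{ij}^k (12); \label{y6} \\
ijk \to kji: & \quad p_{ij} (12) p_{ik}^j (13) p_{jk} (23) = p_{jk}^i (23) p_{ik} (13) p_{ij}^k (12); \label{y7} \\
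ijk \to jik: & \quad p_{ij} (12) q_{ik}^j (13) q_{ji} (23) + q_{ij} (12) q_{jk}^i (13) p_{ij} (23) = q_{jk}^i (23) p_{ij} (13) q_{ik}^j (12). \label{y8}
\end{align}
The last equation also holds for $k = i$.

We work near generic points of the diagonal and put $u = x - y$. Define the \emph{rate} $r_{ij} (x) = \partial_x p_{ij} |_{y = x}$. Differentiating \eqref{y3} in $x_3$ at $x_3 = x_2$, and \eqref{y4} in $x_1$ at $x_1 = x_2$, gives
\begin{equation}
\label{ode}
- \partial_y p_{ij} = r_{ij} (y) q_{ij} - r_{ji} (y) p_{ij} q_{ij}^j; \qquad \partial_x p_{ij}^i = r_{ij}^i (x) q_{ij}^i - r_{ji}^i (x) p_{ij}^i q_{ij}.
\end{equation}
If $r_{ij}$ were identically zero, then the first equation and $p_{ij} (x, x) = 0$ would force $p_{ij} = 0$. So we may define $s_{ij}$, $\tilde{s}_{ij}$, and $\kappa_{ij}$ by
\[
p_{ij} = r_{ij} (x) \big( u - s_{ij} (x) u^2 + \cdots \big) = r_{ij} (y) \big( u - \tilde{s}_{ij} (y) u^2 + \cdots \big); \qquad \kappa_{ij} = r_{ij} r_{ji}.
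\]
Comparing these expansions, and expanding the first equation in \eqref{ode}, we get
\begin{equation}
\label{srelations}
s_{ij} - \tilde{s}_{ij} = (\log r_{ij})'; \qquad s_{ij} + \tilde{s}_{ij} = r_{ij} + r_{ji}; \qquad 2 (s_{ji} - \tilde{s}_{ij}) = (\log \kappa_{ij})'.
\end{equation}

\begin{lem}
\label{kernel}
There is a coordinate in which every $\kappa_{ij}$ is constant, so that $\tilde{s}_{ij} = s_{ji}$. There is also a function $T$, independent of $i, j, h$, such that
\begin{equation}
\label{pt}
p_{ij} (x, y) = T(x, y) \, r_{ij} (x) \exp \Big( - \int_y^x s_{ij} \Big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{y1} and \eqref{y2}, the ratio $p_{ij}^j / p_{ij}$ depends only on $x$, and $p_{ij}^i / p_{ij}$ only on $y$. Differentiating \eqref{y5} and \eqref{y6} as above gives
\[
\partial_y \log (p_{ik}^j / p_{ij}) = r_{jk}^i (y) - r_{jk} (y); \qquad \partial_x \log (p_{jk}^i / p_{ik}) = r_{ij} (x) - r_{ij}^k (x).
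\]
On the diagonal, these four statements yield
\begin{equation}
\label{sshift}
s_{ji}^i = s_{ji}; \qquad \tilde{s}_{ij}^i = \tilde{s}_{ij}; \qquad s_{ik}^j - s_{ij} = r_{jk}^i - r_{jk}; \qquad \tilde{s}_{jk}^i - \tilde{s}_{ik} = r_{ij}^k - r_{ij}.
\end{equation}
By the third identity, the last quantity also equals $s_{kj}^i - s_{ki}$. Hence \eqref{srelations} shows that $\kappa_{ij}^i / \kappa_{ij}$ and $\kappa_{jk}^i / \kappa_{ik}$ are constant. These two moves connect all choices of $(\{ i, j \}, h)$, so all the $\kappa$ are proportional. They transform as quadratic differentials, and so one change of coordinate makes them all constant.

We next compare $p = p_{ij}$ with $\bar{p} = p_{ji}$; a bar will always interchange $i$ and $j$. Put $\varphi = \bar{r}^i / \bar{r}$, so that $\bar{p}^i = \varphi (x) \bar{p}$, and put $\Delta = 1 - p - \bar{p}$. The Yang-Baxter equation with $x_3 = x_1$, applied to $ijj$, shows that $\oS (x, y) \oS (y, x)$ is the identity. Thus $\bar{p} (y, x) = - \bar{p} (x, y) / \Delta$, which implies $\varphi (y) \Delta^i = \varphi (x) \Delta$. Since $q^i = \Delta^i + \bar{p}^i$ and $\varphi r^i / r$ is constant, the second equation in \eqref{ode} becomes
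\[
\partial_x p = r(x) \big( \Delta + \varphi (y) \bar{p} \big) - \bar{r} (x) \varphi (x) p q.
\]
The $x_1$-derivative of \eqref{y3}, and the $x_3$-derivative of \eqref{y8} with $k = i$, give
\[
\partial_x p = r(x) (\Delta + p^j \bar{p}); \qquad - \partial_y p = r(y) q \bar{q}^i + \bar{r} (y) \big( \varphi (y) - 1 \big) p.
\]
Equating our two expressions for each of $\partial_x p$ and $\partial_y p$, we obtain
\[
r(x) \bar{p} \big( \varphi (y) - p^j \big) = \bar{r} (x) \varphi (x) p q; \qquad \bar{r} (y) p \big( \varphi (y) - p^j \big) = r(y) \varphi (x) \bar{p} q.
\]
Their quotient gives $(p / \bar{p})^2 = r(x) r(y) / \big( \bar{r} (x) \bar{r} (y) \big)$.

Together with the first paragraph, this shows that $\partial_x \partial_y \log p_{ij}$ is independent of $i, j, h$. So the ratio of any two functions $T$ defined by \eqref{pt} is a function of $x$ times a function of $y$. It is also $1 + O(u^2)$, and hence equals $1$.
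\end{proof}

\subsection{Two Colors}
\label{Two}

From now on we use the coordinate of Lemma \ref{kernel}. Set
\[
\omega_{ij} = r_{ij} r_{ji}^i; \qquad m_{ij} = s_{ji} - r_{ij}; \qquad \mu_{ij} = s_{ij} - r_{ij}.
\]
By \eqref{srelations}, both $m$ and $\mu$ are antisymmetric. Write $T = u + T_3 (x) u^3 + T_4 (x) u^4 + \cdots$, and put $X_* = 2 T_3$ and $Y_* = 3 T_4 + \frac{3}{2} T_3'$.

Recall that the smooth points of a cubic $Y^2 = X^3 + gX + g_0$ are parametrized by $(\wp, \wp' / 2)$ on $\C / \Lambda$, for a lattice $\Lambda$ of rank at most two. In rank two, $\sigma$ and $\zeta$ denote the Weierstrass functions. Otherwise the cubic is singular, and we take
\[
\sigma (z) = \gamma^{-1} \sinh \gamma z; \qquad \zeta (z) = \gamma \coth \gamma z; \qquad \wp = \zeta^2 - 2 \gamma^2 / 3,
\]
with $\gamma = 0$ understood as a limit. We then label the singular point by $\infty$, and set $\zeta (\pm \infty) = \pm \gamma$. In all cases, for distinct points,
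\begin{equation}
\label{addition}
\frac{\wp' (z_1) + \wp' (z_2)}{2 \big( \wp (z_1) - \wp (z_2) \big)} = \zeta (z_1 - z_2) - \zeta (z_1) + \zeta (z_2),
\end{equation}
and the square of this quantity is $\wp (z_1) + \wp (z_2) + \wp (z_1 - z_2)$.

\begin{prop}
\label{pair}
There exist $\Lambda$ and $\eta \in \C \setminus \Lambda$ such that $T = \sigma (u) \sigma (\eta) e^{u \zeta (\eta)} / \sigma (u + \eta)$ and $(X_*, Y_*) = (\wp (\eta), \wp' (\eta) / 2)$. For each $h$, there are points $c_{ij} \in (\C / \Lambda) \cup \{ \infty \}$ and constants $z_{ij} = - z_{ji}$ such that
\begin{equation}
\label{smu}
s_{ij} = \zeta (\eta) + \zeta (x + c_{ij}) - \zeta (x + c_{ij} + \eta); \qquad \mu_{ij} = z_{ij} + \zeta (x + c_{ij}) - \zeta (x + c_{ji}).
\end{equation}
Either $c_{ij} \ne c_{ji}$ and $z_{ij} = \zeta (c_{ji} - c_{ij})$, or $c_{ij} = c_{ji} = \infty$. The value $\infty$ occurs only in the singular case, where $\kappa_{ij} = X_* - z_{ij}^2 + 2 \gamma^2 / 3$. Finally,
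\begin{equation}
\label{recover}
s_{ij} = \frac{Z' / 2 - Y_*}{X_* - Z}, \qquad \text{where } Z = \frac{\mu_{ij}^2 - \mu_{ij}' + \kappa_{ij} - X_*}{2} \not\equiv X_*.
\end{equation}
\end{prop}

\begin{proof}
Drop the subscript $ij$. By Lemma \ref{kernel}, the function $w = T \exp (- \int_y^x s)$ equals both $p / r(x)$ and $\bar{p} / \bar{r} (y)$. So the first equation in \eqref{ode} for $\bar{p}$, and the second for $p^i$, become
\begin{equation}
\label{riccati}
- \partial_y w = 1 - 2 s(y) w + \omega (x) w^2; \qquad \partial_x w^i = 1 - 2 s^i (x) w^i + \omega (y) (w^i)^2.
\end{equation}
The coefficients of $u^2$ and $u^3$ in the first, and of $u^2$ in the second, give
\begin{equation}
\label{toda}
3 X_* = s^2 + s' + 2 \omega; \qquad 2 Y_* = \omega' - 2 s \omega; \qquad 3 X_* = (s^i)^2 - (s^i)' + 2 \omega.
\end{equation}
Also $\omega = \kappa^i r / r^i$, so \eqref{srelations} and \eqref{sshift} give
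\begin{equation}
\label{omega}
\omega' = \omega (s - s^i).
\end{equation}
Hence $2 Y_* = - \omega (s + s^i)$. This is constant, because $(s + s^i)' = (s^i)^2 - s^2$. Using \eqref{toda} at both $h$ and $h + e_i$, we find
\begin{equation}
\label{next}
(s^i)' = \omega - \omega^i; \qquad 3 X_* = (s^i)^2 + \omega + \omega^i.
\end{equation}
Therefore $3 X_*' = \omega (s + s^i) + 2 Y_* = 0$, and $X_*$ is constant too.

Set $X = X_* - \omega$ and $Y = - s \omega - Y_*$. By \eqref{toda}, we have $X' = 2Y$ and $Y' = 3 X^2 + g$, where
\[
g = - 3 X_*^2 + 3 X_* \omega - \omega^2 - s^2 \omega - 2 s Y_*.
\]
The same equations give $g' = 0$, and substitution gives $Y^2 - Y_*^2 = X^3 - X_*^3 + g (X - X_*)$. The point $(X_*, Y_*)$ of this cubic is smooth. Indeed, otherwise $Y_* = 0 = g + 3 X_*^2$, so that $s^i = -s$ and $\omega = 3 X_* - s^2$. Then \eqref{next} would give $\omega^i = 0$, although no rate vanishes. Let $\eta$ be the parameter of this point.

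The vector field $(2Y, 3X^2 + g)$ is the unit translation on $\C / \Lambda$, and it vanishes at the singular point. So $X = \wp (x + c + \eta)$ for some $c = c_{ij}$, possibly $\infty$. The formula for $s = (Y + Y_*) / (X - X_*)$ now follows from \eqref{addition}.

The first equation in \eqref{riccati} and $w(x, x) = 0$ determine $w$ from $s$ and $\omega$. The solution \eqref{pbc}, with $\sigma$ in place of $f$ and generic $b$, has the same $s$ and $\omega = \wp (\eta) - \wp (x + c + \eta)$. Thus
\begin{equation}
\label{w}
w = \frac{\sigma (u) \sigma (\eta)}{\sigma (u + \eta)} \, \frac{\sigma (x + c + \eta) \sigma (y + c)}{\sigma (x + c) \sigma (y + c + \eta)}.
\end{equation}
By taking limits, this also solves \eqref{riccati} in the singular cases, with the second fraction equal to $1$ if $c = \infty$. We obtain the stated formula for $T$. Its zeros and poles show that $\Lambda$ and $\eta$ do not depend on $i, j, h$.

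Next, add and subtract the first equations in \eqref{toda} for $ij$ and $ji$. Since $s + \bar{s} = r + \bar{r}$ and $s - \bar{s} = r' / r = - \bar{r}' / \bar{r}$, we get
\begin{equation}
\label{m}
\kappa + m^2 + \omega + \bar{\omega} = 3 X_*; \qquad m' = \omega - \bar{\omega}.
\end{equation}
Differentiating the first identity gives $m (\bar{X} - X) = Y + \bar{Y}$. If $c \ne \bar{c}$, then \eqref{addition} yields
\[
m = z + \zeta (x + c + \eta) - \zeta (x + \bar{c} + \eta), \qquad z = \zeta (\bar{c} - c).
\]
If $c = \bar{c}$, then $Y = 0$, so $c = \infty$ and $m$ is a constant $z$. This proves the formula for $\mu = m + s - \bar{s}$, and the one for $\kappa$ follows from \eqref{m}. Finally, $\mu (x) = m(x - \eta)$, so \eqref{m} gives $Z = \wp (x + c)$. Then \eqref{recover} is another instance of \eqref{addition}.
\end{proof}

\subsection{Three Colors}
\label{Three}

\begin{lem}
\label{triple}
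For distinct $i, j, k$, we have
\begin{gather}
\kappa_{jk}^i = \kappa_{jk}; \qquad \mu_{jk}^i = \mu_{jk} + s_{ij} - s_{ik}; \label{spectator} \\
(\mu_{ij} + \mu_{jk} + \mu_{ki})^2 = 3 X_* - \kappa_{ij} - \kappa_{jk} - \kappa_{ki}. \label{cycle}
\end{gather}
\end{lem}

\begin{proof}
Let $\rho_{ij} = p_{ij}^k / p_{ij}$, and define $\rho$ likewise for the other ordered pairs from $\{ i, j, k \}$. Then \eqref{y7} reads $\rho_{ik} (13) = \rho_{ij} (12) \rho_{jk} (23)$. On the diagonal, this and its version with $j, k$ interchanged give $\rho_{jk} \rho_{kj} = 1$, which is the first claim. Its logarithmic derivative in $x_3$ gives
\begin{equation}
\label{difference}
s_{ik}^j - s_{ik} = s_{jk}^i - s_{jk}.
\end{equation}
Together with the third identity in \eqref{sshift}, this proves the second claim.

Put $\alpha = r_{ik}^j (y)$ and $\beta = r_{jk}^i (y)$. Differentiate \eqref{y8} in $x_3$ at $x_3 = x_2$, and eliminate $\partial_y p_{ij}$ by \eqref{ode}. The result is
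\[
- \partial_y \log q_{ik}^j + \frac{r_{ij} (y) q_{ij}}{p_{ij}} \bigg( \frac{q_{jk}^i}{q_{ik}^j} - 1 \bigg) + \beta = r_{ji} (y) p_{ij}^j.
\]
At fixed $y$, the first term is $- \alpha + \kappa_{ik} u + O(u^2)$, and $r_{ij} (y) q_{ij} / p_{ij} = u^{-1} + m_{ij} + O(u)$. So the coefficient of $u$ gives
\[
\kappa_{ik} + (\alpha - \beta) (m_{ij} + \alpha) - \alpha s_{ki}^j + \beta s_{kj}^i = \omega_{ji}.
\]
Add the same identity with $i, j$ interchanged, and apply \eqref{m}. This shows that $(\alpha - \beta + m_{ij})^2$ equals the right side of \eqref{cycle}. By \eqref{sshift}, we have $\alpha = r_{ik} + s_{jk}^i - s_{ji}$ and $\beta = r_{jk} + s_{ik}^j - s_{ij}$. Hence \eqref{difference} gives $\alpha - \beta + m_{ij} = \mu_{ij} + \mu_{jk} + \mu_{ki}$.
\end{proof}

The singular case requires an elementary fact, of a type familiar from \cite{EV}.

\begin{lem}
\label{coth}
Let $(z_{ij})$ be a finite antisymmetric array such that, for distinct $i, j, k$,
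\begin{equation}
\label{zzz}
z_{ij} z_{jk} + z_{jk} z_{ki} + z_{ki} z_{ij} = - \gamma^2.
\end{equation}
Then it is a limit of arrays $\big( \zeta (a_i - a_j) \big)$, where $\zeta (z) = \gamma \coth \gamma z$.
\end{lem}

\begin{proof}
If $\gamma \ne 0$, set $t_{ij} = (z_{ij} + \gamma) / (z_{ij} - \gamma) \ne 1$. Then $t_{ji} = 1 / t_{ij}$, and \eqref{zzz} gives $t_{ik} = t_{ij} t_{jk}$ unless this product is $0 \cdot \infty$. So the condition $t_{ij} \ne \infty$ defines a total preorder. On each of its classes, $t_{ij} = e^{2 \gamma (a_i - a_j)}$ for some $a$. Now translate the classes apart in the order given.

If $\gamma = 0$, then $z_{ij}, z_{jk} \ne 0$ implies $z_{ik} \ne 0$ and $z_{ik}^{-1} = z_{ij}^{-1} + z_{jk}^{-1}$. So $z_{ij} \ne 0$ defines an equivalence relation, with $z_{ij} = (a_i - a_j)^{-1}$ on each class. Again translate the classes apart.
\end{proof}

\subsection{Proofs of Theorem \ref{classification} and Corollary \ref{second}}
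\label{Conclusion}

\begin{proof}[Proof of Theorem \ref{classification}]
We first show that $T$ and the rates at $h = 0$ determine the solution continuously. The rates at $h$ give $s, \mu, \kappa$ by \eqref{srelations}, and $\omega$ by \eqref{toda}. Then
\[
r_{ji}^i = \omega_{ij} / r_{ij}; \qquad r_{ij}^i = s_{ij} - \omega_{ij}' / \omega_{ij} + s_{ji} - r_{ji}^i,
\]
by \eqref{sshift} and \eqref{omega}. The remaining rates $r_{jk}^i = s_{jk}^i - \mu_{jk}^i$ are given by \eqref{spectator} and \eqref{recover}. These formulas are rational in $X_*$, $Y_*$, the rates at $h$, and their derivatives, and no denominator vanishes identically. In view of \eqref{pt}, it therefore suffices to match or approximate $T$ and the rates at $h = 0$.

Fix $h = 0$, and consider the formal differences of points $E_{ij} = (c_{ji}) - (c_{ij})$. By \eqref{cycle}, the sum $\mu_{ij} + \mu_{jk} + \mu_{ki}$ is constant. Its poles in \eqref{smu} must then cancel, so
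\[
E_{ij} + E_{jk} + E_{ki} = 0;
\]
the coefficient of $(\infty)$ vanishes because the total degree is zero. In the singular case, \eqref{cycle} now reduces to \eqref{zzz}.

The difference of any two nonzero $E_{i0}$ is again a difference of two points. So these two share their positive point or their negative point. Edges of a bipartite graph that meet pairwise have a common vertex. Hence all nonzero $E_{i0}$ share their positive point, or all share their negative point. It follows that
\[
E_{ij} = \e \big( (b_i) - (b_j) \big)
\]
for some sign $\e$ and points $b_0, \ldots, b_n$. If all $E_{ij}$ vanish, we take all $b_i = \infty$. Note that $b_i = b_j$ forces $c_{ij} = c_{ji} = \infty$. There are three cases.

Suppose that $\Lambda$ has rank two. Then the $b_i$ are finite and distinct, with $c_{ij} = b_j$ if $\e = +$ and $c_{ij} = b_i$ if $\e = -$. So $T$ and the rates at $h = 0$ are those of $p^{\e}$ with $a = b$, where $\sigma$ replaces $f$. Thus our solution is the limit of the solutions $p^{\e} (a[h])$ as a generic $a$ tends to $b$. For those, $\kappa_{ij} = \wp (\eta) - \wp (a[h]_i - a[h]_j)$. Since this stays finite, $b[h]_i - b[h]_j \notin \Lambda$, and the limit is $p^{\e} (b[h])$. Rescaling $\Lambda$ to $\Z + \tau \Z$ gives the first form in the theorem.

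In the other two cases the cubic is singular. After a rescaling, $p_{ij} = r_{ij} (x) w$ is then rational in $e^x, e^y$ or in $x, y$, by \eqref{smu} and \eqref{w}.

Suppose that the finite $b_i$ are distinct. Again $c_{ij} = b_j$ for all pairs if $\e = +$, and $c_{ij} = b_i$ if $\e = -$. Take the solution $p^{\e}$, and degenerate its lattice to $\Lambda$. Let $a_i \to b_i$ when $b_i$ is finite. By Lemma \ref{coth}, we can choose the other $a_i$ so that $\zeta (\e (a_i - a_j)) \to z_{ij}$ among them, and then translate them together to $\infty$. This approximates $T$ and the rates at $h = 0$, so the solution is a limit of elliptic ones.

Suppose finally that $b_i = b_j = v$ is finite for some $i \ne j$. If $b_k \ne v$, then $z_{ik} = z_{jk} = \pm \zeta (v - b_k)$. So \eqref{zzz} gives $z_{ik}^2 = \gamma^2$, which forces $b_k = \infty$. The colors therefore form two classes, within each of which all $c$ equal $\infty$. We may name them so that $c_{kl} = v$ and $c_{lk} = \infty$ for $k \in \mathcal{B}$ and $l \in \mathcal{A}$. Applying Lemma \ref{coth} in each class shows that $T$ and the rates at $h = 0$ are limits of those of rescaled two-class weights.

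The last statement of the theorem now follows from Proposition \ref{twoclass}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{second}]
Adding $(1, 1, \ldots, 1)$ to $h$ translates every $a[h]_i$ by $n \eta$ if $\e = +$, and by $\eta$ if $\e = -$. The weights are elliptic in each $a_i$. Conversely, they determine each $a_i$ modulo $\Z + \tau \Z$, through the poles and residues of the $\mu_{ij}$. So they are invariant exactly when this translation lies in $\Z + \tau \Z$. Since $\eta \notin \Z + \tau \Z$, this happens exactly when $\e = +$, $n \ge 2$, and $n \eta \in \Z + \tau \Z$.
\end{proof}

\end{document}
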